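\documentclass[12pt]{amsart}
\usepackage{mathrsfs,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\Ldiv}{\mathscr{L}_{\mathrm{div}}}
\newcommand{\Ls}{\mathscr{L}_{\sigma,\mathrm{div}}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\ACFA}{\mathrm{ACFA}}
\newcommand{\ACVF}{\mathrm{ACVF}}
\newcommand{\ACFAV}{\mathrm{ACFAV}}
\newcommand{\NTP}{\mathrm{NTP}_2}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\cl}{cl}
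\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\st}{st}

\begin{document}
\title[Difference fields with an arbitrary valuation]
{Burden and imaginaries in difference fields with an arbitrary valuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fields with an automorphism and a valuation, subject to no compatibility
condition, have a decidable model companion. In every characteristic, this
theory is shown to be $\NTP$ and to eliminate imaginaries in the geometric
sorts, and the burden of a type is shown to equal its order. It is also shown
that Koll\'ar's density theorem for pseudo-algebraically closed fields does not
extend to existentially closed difference fields, even when the fixed field is
dense.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The model theory of valued fields goes back to Robinson's work on the theory
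$\ACVF$ of algebraically closed non-trivially valued fields. This theory
eliminates quantifiers, it is dp-minimal \cite{DGL}, and its imaginaries were
classified in \cite{HHM1} by means of the geometric sorts. For fields with an
automorphism the corresponding theory is $\ACFA$, which is simple and eliminates
imaginaries \cite{Mac,CH}. The two structures are not easy to combine. By a
theorem of Kikyo and Shelah \cite{KS}, valued fields with an automorphism
preserving the valuation ring have no model companion. Positive results were
obtained by prescribing the action on the value group, for instance in the
isometric case \cite{BMS} and the contractive case \cite{Azg}. In residue
characteristic zero, the resulting theories were proved to be $\NTP$ in
\cite{ChH}, and their imaginaries were studied in \cite{HRK}.

This article treats the opposite situation, where the automorphism $\sigma$ is
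not required to preserve the valuation ring. A basic example is
$\mathbb{C}(t)$ with the shift $t\mapsto t+1$ and the order of vanishing at $0$.
Every translate of the valuation by a power of $\sigma$ is then definable, so
one has to handle infinitely many independent topologies. We determine whether
the existentially closed structures of this kind are $\NTP$, and what their
imaginaries are.

The main results are in Sections \ref{sec-burden} and \ref{sec-EI}. They say
that the model companion is $\NTP$, that the burden of a type is the
transcendence degree of the difference field it generates, that forking is
computed in $\ACVF$, and that the geometric sorts of the one given valuation
code all imaginaries. There is no restriction on the characteristic. The axioms
(Section \ref{sec-existence}) assert that solutions of difference equations are
dense. For rational points over pseudo-algebraically closed (PAC) fields, such
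density is automatic by a theorem of Koll\'ar \cite{Kol}; in Section
\ref{sec-lack} we show that for difference equations it is not. The completions
and decidability are treated in Section \ref{sec-invariants}.

The closest earlier work concerns PAC fields and fields with several valuations.
Hong \cite{Hong} proved an embedding lemma for PAC valued fields, and we use his
device of adding infinitesimals to a transcendence basis. Burden was computed by
Johnson \cite{Joh} for algebraically closed fields with finitely many
valuations, and by Montenegro and Rideau-Kikuchi \cite{MRK} for perfect bounded
pseudo $T$-closed fields. Our Embedding Lemma and Theorem \ref{closure} are
counterparts of the amalgamation and open core theorems of \cite{MRK}. Deducing
elimination of imaginaries from amalgamation is an idea of Hrushovski (see
\cite{CH}), and it was combined with invariant types in \cite{MR}. Ordered
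difference fields and rings were studied in \cite{HP}.

We should be plain about the scope. The model companion is the interpolative
fusion of $\ACFA$ and $\ACVF$ in the sense of \cite{KTW}. Its existence follows
a standard pattern, and we claim no novelty for that step. To our knowledge the
results on burden, forking, imaginaries and automatic density are new. They
answer natural questions about this theory, but we do not know of a place where
those questions were posed in print, and no named conjecture is settled here.

\section{Preliminaries}

We fix terminology and collect the known results on which the proofs depend.

\subsection{Fields and difference fields}

We write $\Gal(K)$ for $\Aut(K^\alg/K)$. Varieties are affine and geometrically
irreducible. Fields are called {\bf independent} over a common subfield if they
are algebraically independent over it. If $A$ and $B$ are independent over an
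algebraically closed field $E$, then $AB$ is the fraction field of
$A\otimes_E B$. Hence automorphisms of $A$ and of $B$ which restrict to the same
automorphism of $E$ have a unique common extension to $AB$.

\begin{definition}
A {\bf difference field} is a field with an automorphism $\sigma$. A subfield
$E$ is {\bf closed} if it is algebraically closed and $\sigma(E)=E$. In an
algebraically closed difference field, $\cl(S)$ denotes the smallest closed
subfield containing $S$. The {\bf order} $\ord(a/E)$ of a finite tuple $a$ over
a closed subfield $E$ is the transcendence degree of $\cl(Ea)$ over $E$. It is
finite or $\aleph_0$.
\end{definition}

\begin{definition}
A {\bf $\sigma$-pair} over an algebraically closed difference field $K$ is a
pair $(U,W)$ of $K$-varieties such that $W\subseteq U\times U^\sigma$ projects
dominantly to both factors. We put
$$W^\sharp=\{(a,\sigma(a))\mid a\in U(K)\}\cap W(K).$$
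\end{definition}

\begin{fact}[\cite{Mac,CH}]\label{ACFA}
A difference field is existentially closed if and only if it is algebraically
closed and $W^\sharp\neq\emptyset$ for every $\sigma$-pair $(U,W)$. Being a
$\sigma$-pair is a first order condition on the coefficients of the defining
equations, so these conditions form a theory, $\ACFA$. The fixed field of a
model of $\ACFA$ is PAC.
\end{fact}

\subsection{Valued fields}

A valued field is a field with a valuation ring $V$, possibly trivial. The
valuation map is always denoted by $v$. Topological terms refer to the valuation
topology unless the word Zariski appears.

\begin{fact}[Theorems 3.1.2 and 3.2.15 of \cite{EP}]\label{conjugacy}
A valuation ring of $K$ extends to every field extension of $K$. Any two of its
extensions to $K^\alg$ are conjugate under $\Gal(K)$. Consequently every
automorphism of a valued field extends to an automorphism of its valued
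algebraic closure.
\end{fact}

\begin{fact}[Theorem 2 of \cite{Kol}]\label{Kollar}
Let $F$ be a PAC field and $Y$ an $F$-variety. For every non-trivial valuation
on $F^\alg$, the set $Y(F)$ is dense in $Y(F^\alg)$.
\end{fact}

\subsection{Languages and theories}

Let $\Ldiv$ be the language of rings with a predicate for $v(x)\leq v(y)$, and
let $\Ls=\Ldiv\cup\{\sigma,\sigma^{-1}\}$. A {\bf difference field with a
valuation} is an $\Ls$-structure which is both a difference field and a valued
field. Nothing is assumed about $\sigma(V)$. We write $\tp_\dv$ and
$\equiv^\dv$ for types and equality of types in the $\Ldiv$-reduct.

\begin{fact}[see \cite{vdD}]\label{interior}
The theory $\ACVF$ eliminates quantifiers in $\Ldiv$. If $K\models\ACVF$ and $W$
is a $K$-variety, then an $\Ldiv(K)$-definable subset of $W(K)$ is Zariski dense
in $W$ if and only if it has non-empty interior in $W(K)$.
\end{fact}

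By compactness, a quantifier-free formula defines a Zariski dense subset of
$W(K)$ exactly when it holds of a $K$-generic point of $W$ in some valued
extension of $K$.

\begin{definition}
The {\bf geometric sorts} of a valued field $K$ are $K$ itself and, for
$n\geq1$, the set of $V$-lattices $\Lambda\subseteq K^n$ and the disjoint union
of the quotients $\Lambda/\mathfrak{m}\Lambda$, where $\mathfrak{m}$ is the
maximal ideal of $V$.
\end{definition}

\begin{fact}[\cite{HHM1,HHM2}]\label{HHM}
The theory $\ACVF$ eliminates imaginaries in the geometric sorts. If $G$ is an
algebraically closed set of elements of these sorts, then every type over $G$
has a global $G$-invariant extension.
\end{fact}

The second assertion passes from finite to infinite tuples by compactness.

\begin{definition}[see \cite{Che}]
An {\bf inp-pattern} of depth $\lambda$ in a partial type $p(x)$ consists of
formulas $\varphi_l(x,y_l)$, integers $k_l$ and tuples $b_{l,j}$, for
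$l<\lambda$ and $j<\omega$, such that
\begin{enumerate}
\item $\{\varphi_l(x,b_{l,j})\}_{j<\omega}$ is $k_l$-inconsistent for each $l$;
\item $p(x)\cup\{\varphi_l(x,b_{l,\eta(l)})\}_{l<\lambda}$ is consistent for
each $\eta:\lambda\to\omega$.
\end{enumerate}
The {\bf burden} of $p$ is the supremum of the depths of such patterns. A theory
is {\bf $\NTP$} if these depths are bounded by a cardinal, and {\bf strong} if
they are all finite.
\end{definition}

The rows of an inp-pattern may always be taken mutually indiscernible over the
parameters of $p$, and indexed by any infinite linear order \cite{Che}. We also
use freely that a sequence which is indiscernible over a set is indiscernible
over its algebraic closure.

\begin{fact}[\cite{DGL,KOU}]\label{dp}
In a model of $\ACVF$, let $(I_l)_{l<\lambda}$ be mutually indiscernible
sequences over $E$, and let $t$ be a tuple of $d$ field elements, where
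$d\leq\aleph_0$. Then at most $d$ of the $I_l$ fail to be indiscernible over
$Et$.
\end{fact}

For finite $d$ this is dp-minimality together with the subadditivity of dp-rank.
The countable case follows by considering finite subtuples.

\begin{fact}[Section 3 of \cite{CK}; Chapter 5 of \cite{Sim}]\label{forking}
Let $E$ be a set in an NIP theory such that no type over $E$ forks over $E$. By
Fact \ref{HHM}, this applies to every set in $\ACVF$.
\begin{enumerate}
\item If $\theta(x,a)$ forks over $E$, then there is an $E$-indiscernible
sequence $(a_j)_{j<\omega}$ in $\tp(a/E)$ such that
$\{\theta(x,a_j)\}_{j<\omega}$ is inconsistent and no $\tp(a_j/Ea_{<j})$ forks
over $E$.
\item If a global type $q$ does not fork over $E$, if $I$ is $E$-indiscernible,
and if $c\models q|EI$, then $I$ is $Ec$-indiscernible.
\end{enumerate}
\end{fact}

\section{Some lemmas}

The first lemma refines the construction of independent copies of a valued field
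in Section 3 of \cite{Hong}. We need to know in addition that the copy is close
to the original and that it is canonical.

\begin{lemma}\label{perturb}
Suppose that $E\subseteq C\subseteq B$ are algebraically closed valued fields.
Then there are an algebraically closed valued extension $\Omega$ of $B$ and an
$\Ldiv$-embedding $\iota:C\to\Omega$ over $E$ such that:
\begin{enumerate}
\item $\iota(C)$ and $B$ are independent over $E$;
\item $v(\iota(c)-c)>vB^\times$ for all $c\in C$;
\item every automorphism of the valued field $B$ fixing $C$ pointwise extends to
an automorphism of the valued field $\Omega$ fixing $\iota(C)$ pointwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t=(t_i)$ be a well-ordered transcendence basis of $C/E$, and let
$\varepsilon=(\varepsilon_i)$ be new indeterminates. Give $B(\varepsilon)$ the
unique valuation extending that of $B$ for which each $v(\varepsilon_i)$ exceeds
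the value group of $B(\varepsilon_{<i})$. Extend it to
$\Omega=B(\varepsilon)^\alg$.

Let $R$ consist of the $x\in\Omega$ such that $v(x)\geq\gamma$ for some
$\gamma\in vB^\times$. This is a valuation ring containing $B$, with maximal
ideal $\{x\mid v(x)>vB^\times\}$. The residue field of $R\cap B(\varepsilon)$ is
$B$, which is algebraically closed, so the residue field of $R$ is also $B$. Let
$\st:R\to B$ be the residue map.

The map $\st$ sends $E[t+\varepsilon]$ isomorphically onto $E[t]$. Hence the
valuation defined by $R$ is trivial on $E(t+\varepsilon)$, and therefore on
$C'=E(t+\varepsilon)^\alg$. So $\st$ restricts to an isomorphism $C'\to C$. Let
$\iota$ be its inverse. Then (2) holds, and it gives $v(\iota(c))=v(c)$ for all
$c\in C$, so that $\iota$ is an $\Ldiv$-embedding. Statement (1) holds because
$t+\varepsilon$ is algebraically independent over $B$.

Let $\tau$ be as in (3). Extend it to $B(\varepsilon)$ by fixing each
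$\varepsilon_i$. This preserves the valuation ring, so by Fact \ref{conjugacy}
it extends to the valued field $\Omega$. The extension maps $C'$ onto itself and
commutes with $\st$. Thus $\st(\tau\iota(c))=\tau(c)=c$ for $c\in C$, which
means that $\tau\iota(c)=\iota(c)$.
\end{proof}

\begin{lemma}\label{amalgam}
Suppose that $A$ and $B$ are algebraically closed valued extensions of an
algebraically closed valued field $E$. Then the fraction field of $A\otimes_EB$
has a valuation extending those of $A$ and $B$.
\end{lemma}

\begin{proof}
By quantifier elimination, $A$ embeds over $E$ into a model $B'$ of $\ACVF$
containing $B$. Apply Lemma \ref{perturb} to the image of $A$ in $B'$.
\end{proof}

The next lemma is a form of the linear disjointness behind the independence
theorem of \cite{CH}. We include the proof.

\begin{lemma}\label{galois}
Suppose that $E\subseteq A_1,\ldots,A_n\subseteq B$ and $E\subseteq C$ are
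algebraically closed subfields of some field. Suppose that $A_1,\ldots,A_n$ are
independent over $E$, and that $C$ and $B$ are independent over $E$. Then the
restriction map
$$\Gal(CB)\longrightarrow\prod_{i=1}^n\Gal(CA_i)$$
is surjective.
\end{lemma}

\begin{proof}
Fix $i$ and put $A=A_i$. By completing a transcendence basis, choose an
algebraically closed field $B'$ with $E\subseteq B'\subseteq B$ which contains
$A_j$ for all $j\neq i$, is independent from $A$ over $E$, and satisfies
$B=(AB')^\alg$. Let $P$ be the compositum of $(CB')^\alg$ and $(AB')^\alg$. We
claim that
$$(CA)^\alg\cap P=CA.$$

Let $x$ lie in the left hand side. Write $x$ as a quotient of two finite sums of
products $yz$, with $y\in(CB')^\alg$ and $z\in(AB')^\alg$. For a suitable finite
tuple $\beta$ from $B'$, each $y$ is a root of a polynomial over $C[\beta]$ and
each $z$ is a root of a polynomial over $A[\beta]$, with non-zero leading
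coefficients. The statement that the leading coefficients are non-zero, and that
$x$ has such an expression in roots of these polynomials, is a formula
$\psi(\beta)$ of the language of rings with parameters in $(CA)^\alg$. Now
$\beta$ is independent from $(CA)^\alg$ over $E$, and the $E$-points of its
locus are Zariski dense. So $\psi$ is satisfied by a tuple from $E$. The
corresponding roots lie in $C$ and in $A$ respectively. Hence $x\in CA$, proving
the claim.

By Galois theory applied to $(CA)^\sep/CA$, every element of $\Gal(CA)$ extends
to an automorphism of $(CB)^\alg$ fixing $P$. The field $P$ contains $CB$ and
every $(CA_j)^\alg$ with $j\neq i$. So the image of the restriction map contains
the $i$-th factor, for each $i$.
\end{proof}

\begin{lemma}\label{glue}
Suppose that $(N,\sigma,V)$ is a difference field with a valuation, and that
$N_1,\ldots,N_n$ are subfields with $\sigma(N_i)=N_i$ such that
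$\Gal(N)\to\prod_i\Gal(N_i)$ is surjective. For each $i$, let $\sigma_i$ and
$V_i$ be extensions to $N_i^\alg$ of $\sigma|_{N_i}$ and $V\cap N_i$. Then
$\sigma$ and $V$ have extensions to $N^\alg$ which restrict to $\sigma_i$ and
$V_i$ for all $i$.
\end{lemma}

\begin{proof}
Take any extensions $\sigma'$ and $V'$ to $N^\alg$. Then $\sigma'$ maps
$N_i^\alg$ onto itself, and $\sigma'^{-1}\sigma_i\in\Gal(N_i)$. Let
$g\in\Gal(N)$ restrict to all these elements. By Fact \ref{conjugacy}, there are
$h_i\in\Gal(N_i)$ with $h_i(V'\cap N_i^\alg)=V_i$. Let $h\in\Gal(N)$ restrict to
all the $h_i$. Then $\sigma'g$ and $h(V')$ are as required.
\end{proof}

The elements $g$ and $h$ were chosen separately. This is the step that would be
unavailable if $\sigma$ had to preserve $V$.

\section{Existence of the model companion}\label{sec-existence}

\begin{definition}
Let $\ACFAV$ be the $\Ls$-theory of algebraically closed difference fields $K$
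with a non-trivial valuation such that $W^\sharp$ is dense in $W(K)$ for every
$\sigma$-pair $(U,W)$.
\end{definition}

\begin{proposition}\label{companion}
The theory $\ACFAV$ is the model companion of the theory of difference fields
with a valuation.
\end{proposition}

\begin{proof}
The latter theory is inductive, so we must show that its existentially closed
models are exactly the models of $\ACFAV$.

Let $K$ be existentially closed. The automorphism and the valuation extend to
$K^\alg$, and they extend to $K(t)$ with $v(t)>0$. So $K$ is algebraically
closed and non-trivially valued. Let $(U,W)$ be a $\sigma$-pair, and let $O$ be
a non-empty intersection of $W(K)$ with an open polydisc. By Fact
\ref{interior}, some valued extension of $K$ contains a $K$-generic point
$(a,b)$ of $W$ lying in this polydisc. Since $a$ and $b$ are generic in $U$ and
$U^\sigma$, the map $\sigma$ extends to an isomorphism $K(a)\to K(b)$ sending
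$a$ to $b$. The field $K(a,b)^\alg$ has the same finite transcendence degree
over $K(a)$ and over $K(b)$, so $\sigma$ extends to an automorphism of it.
Extend the valuation to $K(a,b)^\alg$ as well. Existential closedness now gives
$W^\sharp\cap O\neq\emptyset$.

Conversely, let $K\models\ACFAV$, and let a tuple $a$ in an extension satisfy a
quantifier-free $\Ls(K)$-formula. After adding finitely many $\sigma^i(a)$ to
the tuple, we may assume that the formula is $\theta(x,\sigma(x))$, where
$\theta$ is a quantifier-free $\Ldiv(K)$-formula. The loci $U$ of $a$ and $W$ of
$(a,\sigma(a))$ over $K$ form a $\sigma$-pair. As $\theta$ holds at a generic
point of $W$, it defines a subset of $W(K)$ with non-empty interior. This subset
meets $W^\sharp$.
\end{proof}

Models can be found on familiar valued fields, such as $\mathbb{C}_p$.

\begin{proposition}
Suppose that $K\models\ACVF$ has infinite transcendence degree over its prime
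field $k$. Then every automorphism of $k^\alg$ extends to a field automorphism
of $K$ which makes $K$ a model of $\ACFAV$.
\end{proposition}

\begin{proof}
The transcendence degree of $K$ is $\kappa=|K|$. Enumerate in length $\kappa$
all tuples $(c,U,W,O)$, where $c\in K$, where $U$ and $W$ are $K$-varieties, and
where $O$ is a non-empty intersection of $W(K)$ with an open polydisc. We define
$\sigma$ on an increasing chain of algebraically closed subfields, starting from
$k^\alg$, taking unions at limit stages, and raising the transcendence degree by
a finite amount at each step.

To treat $(c,U,W,O)$, first extend $\sigma$ to an algebraically closed subfield
$L$ which contains $c$ and over which $U$ and $W$ are defined. If $(U,W)$ is not
a $\sigma$-pair, the step is finished. Otherwise let $\pi:W\to\mathbb{A}^m$ be a
finite surjective morphism over $L$. By Fact \ref{interior}, $\pi(O)$ contains a
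product of balls. Every ball generates $K$ as a field, and $L$ has transcendence
degree less than $\kappa$. So $\pi(O)$ contains a tuple which is algebraically
independent over $L$, and $O$ contains an $L$-generic point $(a,b)$ of $W$. As
in the previous proof, extend $\sigma$ to $L(a,b)^\alg$ with $\sigma(a)=b$.
\end{proof}

\section{Lack of automatic density}\label{sec-lack}

In view of Fact \ref{Kollar}, one may ask whether the density axioms follow from
the axioms of $\ACFA$. The equation $\sigma(x)=x$ shows that the fixed field
must at least be dense. This hypothesis does take care of all varieties over the
fixed field.

\begin{proposition}
Suppose that $K\models\ACFA$ has a non-trivial valuation for which the fixed
field $F$ is dense in $K$. Then $Y(F)$ is dense in $Y(K)$ for every $F$-variety
$Y$.
\end{proposition}

\begin{proof}
Let $O\subseteq Y(K)$ be a non-empty $\Ldiv(K)$-definable open set, and let
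$\pi:Y\to\mathbb{A}^m$ be a finite surjective morphism over $F$. By Fact
\ref{interior}, $\pi(O)$ has non-empty interior, so it meets $F^m$. Therefore
$O$ meets $Y(F^\alg)$. By density, $F$ and $K$ have the same value group, so
$O\cap Y(F^\alg)$ is open for the non-trivial valuation induced on $F^\alg$.
Facts \ref{ACFA} and \ref{Kollar} give a point of $Y(F)$ in $O$.
\end{proof}

However, the hypothesis is insufficient for every equation
$\sigma(x)=\varphi(x)$ of degree at least two.

\begin{theorem}
Suppose that $E$ is a countable algebraically closed difference field and that
$\varphi\in E(x)$ has degree at least $2$. Then there are a model $K\supseteq E$
of $\ACFA$ and a non-trivial valuation ring $V$ of $K$ such that the fixed field
is dense in $K$, while all solutions of $\sigma(x)=\varphi(x)$ lie in $V$. In
particular, $(K,\sigma,V)$ is not a model of $\ACFAV$.
\end{theorem}

\begin{proof}
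Let $b_1,b_2,\ldots$ be indeterminates fixed by $\sigma$, and let $K$ be a
countable model of $\ACFA$ containing $E(b_1,b_2,\ldots)$. Let $N$ be the closed
subfield generated by $E$ and all solutions of $\sigma(x)=\varphi(x)$ in $K$.

First, we show that the $b_i$ are algebraically independent over $N$. If
$E'\supseteq E$ is closed and $a$ is a solution, then $\cl(E'a)=E'(a)^\alg$. So
it suffices to show that if the $b_i$ are algebraically independent over $E'$,
then they remain so over $E'(a)$. Suppose not. Then $a\notin E'$, and there is a
least $m\geq1$ such that $a$ is algebraic over $L=E'(b_1,\ldots,b_m)$. Put
$L'=E'(b_1,\ldots,b_{m-1})$. Then $a$ is transcendental over $L'$, and
$L(a)/L'(a)$ is finite. The automorphism $\sigma$ maps both $L$ and $L'$ onto
themselves. Thus $[L(a):L]=[L(\varphi(a)):L]$, whence $L(a)=L(\varphi(a))$.
Applying $\sigma$ again, we get
$$[L(a):L'(a)]=[L(\varphi(a)):L'(\varphi(a))]
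=[L(a):L'(a)]\cdot\deg\varphi,$$
a contradiction.

Second, we construct the valuation. Let $c_1,c_2,\ldots$ list every element of
$K$ infinitely often. Give $N_0=N$ the trivial valuation. Suppose that a
valuation has been defined on a finitely generated extension $N_{m-1}$ of $N$.
Extend it to $N_{m-1}(c_m)$, and choose $b_i$ transcendental over this field.
Extend the valuation to $N_m=N_{m-1}(c_m,b_i)$ so that $v(b_i-c_m)$ exceeds the
value group of $N_{m-1}(c_m)$. The union of the $N_m$ is $K$. The resulting
valuation is non-trivial, and the $b_i$ are dense in $K$. All solutions of the
equation lie in $N$, on which the valuation is trivial.
\end{proof}

\section{The Embedding Lemma}

\begin{proposition}\label{types}
Every $\Ls$-isomorphism between closed subfields of two models of $\ACFAV$ is
elementary.
\end{proposition}

\begin{proof}
Identify the two subfields with a field $E$, and call the models $K_1$ and
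$K_2$. The fraction field of $K_1\otimes_EK_2$ carries a common extension of the
two automorphisms and, by Lemma \ref{amalgam}, a common extension of the two
valuations. By Proposition \ref{companion} it embeds in a model of $\ACFAV$,
which is an elementary extension of both $K_1$ and $K_2$.
\end{proof}

\begin{convention}
From now on $\U$ is a sufficiently saturated model of $\ACFAV$ such that both
$\U$ and its $\Ldiv$-reduct are sufficiently strongly homogeneous. Closed
subfields of $\U$ are assumed small. They are regarded as tuples by means of an
enumeration, and the image of a field under an embedding carries the transported
enumeration. By Propositions \ref{companion} and \ref{types}, any small
difference field with a valuation which extends a closed subfield $B$ embeds in
$\U$ over $B$.
\end{convention}

The following lemma says that independent types can be amalgamated as soon as
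their $\Ldiv$-parts can.

\begin{lemma}[Embedding Lemma]\label{embedding}
Suppose that $E\subseteq A_1,\ldots,A_n\subseteq B$ and $E\subseteq C$ are closed
subfields of $\U$, and that $A_1,\ldots,A_n$ are independent over $E$. Let
$g_1,\ldots,g_n:C\to\U$ be $\Ls$-embeddings over $E$. Suppose that $h:C\to\U$ is
an $\Ldiv$-embedding over $E$ such that:
\begin{enumerate}
\item $h(C)$ and $B$ are independent over $E$;
\item $h(C)\equiv^\dv_{A_i}g_i(C)$ for all $i$.
\end{enumerate}
Then there is an $\Ls$-embedding $g:C\to\U$ over $E$ such that
$g(C)\equiv^\dv_Bh(C)$ and $g(C)\equiv_{A_i}g_i(C)$ for all $i$.
\end{lemma}

\begin{proof}
Let $N=h(C)B$, with the valuation induced from $\U$. By (1), there is an
automorphism of $N$ which is $\sigma$ on $B$ and $h\sigma h^{-1}$ on $h(C)$. We
regard $N$ as an abstract $\Ls$-structure with this automorphism. Put
$N_i=h(C)A_i$. By (2), the maps $g_ih^{-1}$ and $\mathrm{id}_{A_i}$ define an
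$\Ls$-isomorphism from $N_i$ onto the substructure $g_i(C)A_i$ of $\U$. Extend
it to a field isomorphism
$$f_i:N_i^\alg\longrightarrow\cl(g_i(C)A_i),$$
and pull back the automorphism and the valuation of $\U$ along $f_i$.

By Lemmas \ref{galois} and \ref{glue}, the $\Ls$-structure of $N$ extends to
$N^\alg$ in such a way that all the $f_i$ are $\Ls$-isomorphisms. Let
$f:N^\alg\to\U$ be an $\Ls$-embedding over $B$, and put $g=fh$. Then
$g(C)\equiv^\dv_Bh(C)$ by quantifier elimination in $\ACVF$. The map $ff_i^{-1}$
is an $\Ls$-isomorphism of closed subfields which fixes $A_i$ and sends $g_i(C)$
to $g(C)$. It is elementary by Proposition \ref{types}.
\end{proof}

\begin{corollary}\label{approx}
Suppose that $E$ is closed and that $b,b'$ are finite tuples with
$b\equiv^\d v_Eb'$. Then every neighbourhood of $b'$ contains a realization of
$\tp(b/E)$.
\end{corollary}

\begin{proof}
Let $C=\cl(Eb)$, and let $h_0:C\to\U$ be an $\Ldiv$-embedding over $E$ sending
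$b$ to $b'$. The neighbourhood contains the open polydisc with centre $b'$ and
radius $v(u)$, for some $u\neq0$. Let $B=\cl(h_0(C)u)$. Apply Lemma
\ref{perturb} to $E\subseteq h_0(C)\subseteq B$, and embed the valued field
$\Omega$ in $\U$ over $B$. Then $h=\iota h_0$ sends $b$ into the polydisc, and
$h(C)$ is independent from $B$ over $E$. Now apply Lemma \ref{embedding} with
$n=1$, $A_1=E$ and $g_1$ the inclusion.
\end{proof}

\begin{theorem}\label{closure}
Suppose that $X\subseteq\U^m$ is definable over a closed subfield $E$. Then its
closure $\overline{X}$ is $\Ldiv(E)$-definable.
\end{theorem}

\begin{proof}
Let $X^*$ be the set of tuples which have the same $\Ldiv$-type over $E$ as some
element of $X$. By Corollary \ref{approx},
$X\subseteq X^*\subseteq\overline{X}$. So $\overline{X}$ is the closure of
$X^*$. Since $\Ldiv$-automorphisms are homeomorphisms, $\overline{X}$ is
invariant under those which fix $E$, and hence is a union of $\Ldiv$-types over
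$E$. It is also $\Ls(E)$-definable. The conclusion follows by compactness.
\end{proof}

\begin{corollary}
Let $\Gamma$ be the value group and $k$ the residue field of $\U$. Every subset
of $\Gamma^m\times k^n$ definable with parameters is already definable with
parameters in the $\Ldiv$-reduct.
\end{corollary}

\begin{proof}
Its preimage in $(\U^\times)^m\times V^n$ is relatively closed, so Theorem
\ref{closure} applies.
\end{proof}

\section{Burden and forking}\label{sec-burden}

\subsection{Indiscernible sequences}

\begin{lemma}\label{hulls}
Suppose that the sequences $(b_{l,j})_{j\in\mathbb{Q}}$, for $l<\lambda$, are
mutually indiscernible over a closed subfield $E_0$. Put
$$E=\cl(E_0\cup\{b_{l,j}\mid l<\lambda,\ j<0\}),\qquad
A_{l,j}=\cl(Eb_{l,j})\quad(j=0,1,2,\ldots).$$
Then for each $l$ the fields $A_{l,j}$ are independent over $E$. Moreover, they
have enumerations, beginning with $E$ and $b_{l,j}$, for which the sequences
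$(A_{l,j})_{j<\omega}$ are mutually indiscernible over $E$.
\end{lemma}

\begin{proof}
Let $D$ be the difference field generated by $E_0$ and the entries of negative
index, so that $E=D^\alg$. Fix $l$ and $j\geq0$. Let $D_1$ and $D_2$ be the
difference fields generated over $D$ by $b_{l,j}$ and by $(b_{l,j'})_{j'>j}$
respectively. By mutual indiscernibility, every formula in $\tp(b_{l,j}/D_2)$ is
satisfied by $b_{l,i}$ for negative $i$ close enough to $0$. Hence elements of
$D_2$ which are linearly dependent over $D_1$ are linearly dependent over $D$.
This gives the independence.

The sequences $(b_{l,j})_{j<\omega}$ are mutually indiscernible over $D$, and so
over $E$. Choose enumerations of the $A_{l,j}$, beginning with $E$ and
$b_{l,j}$, whose type over $E$ does not depend on $j$. By Ramsey's theorem and
compactness, extract from them an array with mutually indiscernible rows over
$E$. This changes neither the type over $E$ of any one entry, nor the type over
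$E$ of the subarray $(b_{l,j})$. An automorphism over $E$ therefore moves the
extracted array to one of the required form.
\end{proof}

\begin{lemma}\label{row}
Suppose that $E\subseteq C$ are closed, and that $(A_j)_{j<\omega}$ is an
$E$-indiscernible sequence of closed subfields containing $E$ and independent
over $E$. If $(A_j)_{j<\omega}$ is $\Ldiv$-indiscernible over $C$, then there is
$C'$ such that $C'A_j\equiv_ECA_0$ for all $j$.
\end{lemma}

\begin{proof}
By compactness it is enough to treat $j<n$, for a fixed $n$. Put
$B=\cl(A_0\cdots A_{n-1})$.

We claim that $C$ and $B$ are independent over $E$. Otherwise some finite tuple
$c$ from $C$ is dependent on $A_0\cdots A_{n-1}$ over $E$. By
$\Ldiv$-indiscernibility, it is dependent on every block
$A_{rn}\cdots A_{rn+n-1}$. These blocks are independent over $E$, so each one
lowers the transcendence degree of $c$ over the preceding ones. This is
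impossible, as there are infinitely many blocks.

Let $\tau_j\in\Aut(\U/E)$ send $A_0$ to $A_j$, and let $g_j=\tau_j|_C$. Then
$$g_j(C)A_j\equiv_ECA_0\equiv_E^\dv CA_j.$$
So Lemma \ref{embedding} applies with $h$ the inclusion of $C$, and we take
$C'=g(C)$.
\end{proof}

\subsection{Burden}

\begin{theorem}\label{burden}
Every completion of $\ACFAV$ is $\NTP$. For every closed subfield $E_0$ and
every finite tuple $a$, the burden of $\tp(a/E_0)$ is equal to $\ord(a/E_0)$.
\end{theorem}

\begin{proof}
First, we prove the upper bound. Let $d\leq\aleph_0$, and let $p(x)$ be a
partial type over $E_0$ all of whose realizations have order at most $d$ over
$E_0$. Suppose that $p$ has an inp-pattern $\varphi_l(x,b_{l,j})$ whose depth is
a cardinal $\lambda>d$. We may assume that the rows are indexed by $\mathbb{Q}$
and are mutually indiscernible over $E_0$. Define $E$ and $A_{l,j}$ as in Lemma
\ref{hulls}.

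Let $c$ realize $p(x)\cup\{\varphi_l(x,b_{l,0})\}_{l<\lambda}$, and put
$C=\cl(Ec)$. A transcendence basis $t$ of $C/E$ has at most $d$ elements. By
Fact \ref{dp}, some row $(A_{l,j})_{j<\omega}$ is $\Ldiv$-indiscernible over
$Et$, and hence over $C=E(t)^\alg$. By Lemma \ref{row},
$\{\varphi_l(x,b_{l,j})\}_{j<\omega}$ is consistent. This contradicts the
definition of an inp-pattern.

Taking $p$ to be $x=x$ and $d=\aleph_0$, we see that there is no inp-pattern of
uncountable depth, so the theory is $\NTP$. Taking $p=\tp(a/E_0)$, we see that
its burden is at most $\ord(a/E_0)$.

Second, we prove the lower bound. Let $d=\ord(a/E_0)$ and $C=\cl(E_0a)$. Choose
a transcendence basis $t=(t_l(a))_{l<d}$ of $C/E_0$, where each term $t_l(x)$
has the form $\sigma^i(x_m)$ with $i\in\mathbb{Z}$. Choose
$\varepsilon\in\U^\times$ with $v(\varepsilon)>vC^\times$, and consider the
formulas
$$v\bigl(t_l(x)-t_l(a)\bigr)=v(\varepsilon^{j+1}),
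\qquad l<d,\quad j<\omega.$$
Each row is $2$-inconsistent.

Given $\eta:d\to\omega$, put $t'=(t_l(a)+\varepsilon^{\eta(l)+1})_{l<d}$. For
every non-zero polynomial $P$ over $E_0$, we have $P(t)\in C^\times$ and
$v(P(t')-P(t))>vC^\times$, so that $v(P(t'))=v(P(t))$. Thus
$t'\equiv^\dv_{E_0}t$. Finitely many of the formulas selected by $\eta$ describe
an open neighbourhood of a finite subtuple of $t'$. By Corollary \ref{approx},
this neighbourhood contains the image of the corresponding subtuple of $t$ under
some $\tau\in\Aut(\U/E_0)$. Then $\tau(a)$ realizes $\tp(a/E_0)$ and satisfies
those formulas. By compactness, we have an inp-pattern of depth $d$ in
$\tp(a/E_0)$.
\end{proof}

\begin{corollary}
No completion of $\ACFAV$ is strong. The fixed field has burden $1$.
\end{corollary}

\begin{proof}
There is $a\in\U$ such that the $\sigma^i(a)$ are algebraically independent, and
the proof above gives a pattern of depth $\aleph_0$ in its type. Elements of the
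fixed field have order at most $1$ over $\cl(\emptyset)$, and the transcendental
ones have order exactly $1$.
\end{proof}

\subsection{Forking}

\begin{theorem}
Suppose that $E$, $A$ and $C$ are closed subfields with $E\subseteq A\cap C$.
Then the following are equivalent:
\begin{enumerate}
\item $\tp(C/A)$ does not fork over $E$;
\item $\tp(C/A)$ does not divide over $E$;
\item $\tp_\dv(C/A)$ does not fork over $E$ in $\ACVF$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first note that non-forking over $E$ in $\ACVF$ implies independence over
$E$. Indeed, by Lemma \ref{amalgam} and Ramsey's theorem, any tuple begins an
$\Ldiv$-indiscernible sequence over $E$ whose terms are independent over $E$.
This is a Morley sequence in the theory of algebraically closed fields, so it
witnesses dividing for any formula which forks in that theory.

It is clear that (1) implies (2).

Suppose that (3) fails. By Fact \ref{forking}(1), there are a formula
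$\theta(x,A)\in\tp_\dv(C/A)$, an integer $k$, and $\Ldiv$-copies $A_j$ of $A$
over $E$, independent over $E$, such that $\{\theta(x,A_j)\}_{j<\omega}$ is
$k$-inconsistent. Transport the automorphism of $A$ to each $A_j$, extend these
automorphisms to the compositum, and embed the resulting $\Ls$-structure in $\U$
over $E$. By Proposition \ref{types}, the images of the $A_j$ realize
$\tp(A/E)$. The corresponding instances of $\theta$ are still $k$-inconsistent,
by quantifier elimination in $\ACVF$. So (2) fails.

Finally, assume (3), and let $q$ be a global $\Ldiv$-type which extends
$\tp_\dv(C/A)$ and does not fork over $E$. By Lemma \ref{embedding} with $n=1$,
$$\tp(C/A)\cup q|B\ \text{ is consistent for every closed }B\supseteq A.$$
We show that $\tp(C/A)$ does not divide over $E$. Let $(A_j)_{j\in\mathbb{Q}}$
be $E$-indiscernible with $A_0=A$. After moving $C$ over $A$, we may assume that
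it realizes the restriction of $q$ to $\cl(\bigcup_jA_j)$. Let
$E'=\cl(\bigcup_{j<0}A_j)$, and for $j=0,1,2,\ldots$ enumerate
$A'_j=\cl(E'A_j)$ as in Lemma \ref{hulls}. These enumerations all begin with
$E'$. So by Fact \ref{forking}(2), the sequence $(A'_j)_{j<\omega}$ is
$\Ldiv$-indiscernible over $E'C$, and hence over $\cl(E'C)=(E'C)^\alg$. Lemma
\ref{row}, applied over $E'$, gives $C'$ with $C'A_j\equiv_ECA$ for all
$j<\omega$, as desired.

The same argument applies to any completion over $B$ of $\tp(C/A)\cup q|B$. Thus
$\tp(C/A)$ has, over every closed $B\supseteq A$, an extension which does not
divide over $E$. This proves (1).
\end{proof}

\section{Elimination of imaginaries}\label{sec-EI}

Fix $e\in\U^\eq$. Let $\widetilde{E}=\acl^\eq(e)$, let $G$ be the set of elements
of $\widetilde{E}$ in the geometric sorts, and let $E$ be the set of its
elements in the field sort. Then $E$ is a closed subfield, and $G$ is
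algebraically closed in the sense of $\ACVF$.

\begin{lemma}\label{invariant}
Suppose that $C\supseteq E$ is a closed subfield. Then $\tp_\dv(C/E)$ has a
global $\Ldiv$-extension $q$ such that:
\begin{enumerate}
\item $q$ is invariant under the $\Ldiv$-automorphisms of $\U$ fixing $G$;
\item realizations of $q$ are independent from $\U$ over $E$;
\item $q\cup\tp(C/\widetilde{E})$ is consistent.
\end{enumerate}
\end{lemma}

\begin{proof}
By Fact \ref{HHM}, $\tp_\dv(C/G)$ has a global $G$-invariant extension. Let $C'$
realize it in a model of $\ACVF$ containing $\U$, and put $B=(\U C')^\alg$.
Apply Lemma \ref{perturb} to $E\subseteq C'\subseteq B$, and set
$q=\tp_\dv(\iota(C')/\U)$. Then $q$ extends $\tp_\dv(C/E)$ and satisfies (2).

Let $\tau$ be an $\Ldiv$-automorphism of $\U$ fixing $G$. By the choice of $C'$
and Fact \ref{conjugacy}, it extends to an automorphism of the valued field $B$
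fixing $C'$ pointwise. By Lemma \ref{perturb}(3), it extends further to an
automorphism of $\Omega$ fixing $\iota(C')$ pointwise. This proves (1).

For (3), let $c$ be a finite subtuple of $C$, let $c'$ be the corresponding
subtuple of $C'$, and let $W$ be the locus of $c$ over $E$. Let
$Y\subseteq W(\U)$ be an $\widetilde{E}$-definable set containing $c$, and let
$\theta\in\tp_\dv(\iota(c')/\U)$. We must find a point of $Y$ satisfying
$\theta$.

Let $O$ be the interior of $\overline{Y}$ in $W(\U)$. By Theorem \ref{closure},
both $\overline{Y}$ and $O$ are $\Ldiv$-definable with parameters. By Fact
\ref{HHM}, $O$ has a code in the geometric sorts. This code is fixed by
$\Aut(\U/\widetilde{E})$, so it lies in $G$. Hence $O$ is definable over $G$ in
the $\Ldiv$-reduct.

The set $\overline{Y}\setminus O$ has empty interior in $W(\U)$. By Fact
\ref{interior}, its Zariski closure $Z$ is a proper subset of $W$. Since $Z$ is
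invariant under $\Aut(\U/\widetilde{E})$, it is defined over $E$. As $c$ is
$E$-generic in $W$, we get $c\notin Z$, and so $c\in O$.

It follows that $c'\in O(B)$, because $c'$ and $c$ have the same $\Ldiv$-type
over $G$. As $O$ is open in $W$, there is a polydisc around $c'$, with radius in
$vB^\times$, whose intersection with $W$ is contained in $O$. This remains true
in $\Omega$, which is an elementary extension of $B$. The point $\iota(c')$ lies
on $W$, and it lies in this polydisc by Lemma \ref{perturb}(2). Thus
$\iota(c')\in O(\Omega)$.

Now $\iota(c')$ is a $\U$-generic point of $W$ which lies in $O$ and satisfies
$\theta$. By Fact \ref{interior}, $O\cap\theta(\U)$ contains a non-empty open
subset of $W(\U)$. This open set is contained in $\overline{Y}$, so it meets
$Y$.
\end{proof}

\begin{theorem}\label{EI}
Every completion of $\ACFAV$ eliminates imaginaries in the geometric sorts.
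\end{theorem}

\begin{proof}
Write $e=f(a)$, where $f$ is $\emptyset$-definable and $a$ is a finite tuple
from the field. Let $C=\cl(Ea)$ and $p=\tp(C/\widetilde{E})$, and take $q$ as in
Lemma \ref{invariant}.

We first show that $e\in\dcl^\eq(G)$. Let $\tau\in\Aut(\U/G)$. Since
$\tau(q)=q$, both $p\cup q$ and $\tau(p)\cup q$ are consistent. A realization of
$p$ or of $\tau(p)$ is the image of $C$ under an $\Ls$-embedding over $E$, and
the value of $f$ on the image of $a$ is $e$ or $\tau(e)$ accordingly.

Put $A_1=C$ and $a_1=a$. Let $A_2$ realize $\tau(p)\cup q|A_1$, and let $a_2$ be
the image of $a$ in it. Then $A_1$ and $A_2$ are independent over $E$, and
$$f(a_1)=e,\qquad f(a_2)=\tau(e).$$
Choose $\Ls$-embeddings $g_1,g_2:C\to\U$ over $E$ such that
$$g_1(C)\models p\cup q|A_1,\qquad g_2(C)\models\tau(p)\cup q|A_2.$$
Then $f(g_i(a))=f(a_i)$ for $i=1,2$. Let $B=\cl(A_1A_2)$, and let $h:C\to\U$ be
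an $\Ldiv$-embedding over $E$ with $h(C)\models q|B$. The hypotheses of Lemma
\ref{embedding} are satisfied, so there is $g$ with $g(C)\equiv_{A_i}g_i(C)$ for
$i=1,2$. Therefore
$$e=f(a_1)=f(g(a))=f(a_2)=\tau(e).$$
As $\tau$ was arbitrary, $e\in\dcl^\eq(G)$.

Choose a finite tuple $s$ from $G$ with $e\in\dcl^\eq(s)$. Since
$s\in\acl^\eq(e)$, the set $S$ of conjugates of $s$ over $e$ is finite, and an
automorphism of $\U$ fixes $e$ if and only if it maps $S$ onto itself. Being
finite, $S$ is definable in the $\Ldiv$-reduct, so it has a code in the
geometric sorts by Fact \ref{HHM}. This code is interdefinable with $e$.
\end{proof}

\section{Elementary invariants}\label{sec-invariants}

We end with the completions of $\ACFAV$. As for $\ACFA$, they are described by
the structure induced on the algebraic closure of the prime field.

\begin{theorem}
Two models of $\ACFAV$ are elementarily equivalent if and only if the algebraic
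closures of their prime fields are isomorphic as $\Ls$-structures. The theory
$\ACFAV$ is decidable.
\end{theorem}

\begin{proof}
If these substructures are isomorphic, the models are elementarily equivalent by
Proposition \ref{types}. Conversely, elementarily equivalent models embed in a
common elementary extension, in which the images of the two substructures
coincide.

Consider the structures $(L,\sigma,V)$, where $L$ is a finite Galois extension
of a prime field, $\sigma\in\Aut(L)$, and $V$ is a valuation ring of $L$. Such a
$V$ is either trivial or a localization of the ring of integers of a number
field. So these structures can be listed effectively, with uniformly computable
diagrams. Each of them embeds in a model of $\ACFAV$, by Proposition
\ref{companion}. By the first assertion and compactness, a sentence is
consistent with $\ACFAV$ if and only if it follows from $\ACFAV$ together with
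the diagram of one of these structures. Hence the sentences consistent with
$\ACFAV$ are recursively enumerable. The axioms of $\ACFAV$ are recursively
enumerable, and therefore so are the sentences inconsistent with it. It follows
that $\ACFAV$ is decidable.
\end{proof}

\end{document}
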